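\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\gf#1{\mathbb F_{#1}}
\def\spn#1{\langle #1\rangle}
\def\cls#1{\mathcal H(#1)}
\def\GL{\mathrm{GL}}
\def\Aut{\mathrm{Aut}}

\title{Counting the Moufang Loops of Order 64 and 81 by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagy and Vojt\v{e}chovsk\'y showed by a computer search that there are $4262$
nonassociative Moufang loops of order $64$ and $5$ of order $81$. We prove both
results without a computer. The squaring map turns the isomorphism problem in
order $64$ into orbit problems for cubic polynomials over $\gf2$ in three, four
and five variables, and these orbits are counted directly.
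\end{abstract}

\section{Introduction}

\subsection{Mathematical background}

A \emph{Moufang loop} is a loop satisfying $(xy)(zx)=x((yz)x)$. Commutators and
associators are defined by $xy=(yx)[x,y]$ and $(xy)z=(x(yz))[x,y,z]$. We quote
the following facts; \cite{Br} is a general reference.

\begin{enumerate}
\item[(F1)] In a Moufang loop, three elements that associate in some order
generate a group. In particular, any two elements generate a group.

\item[(F2)] A Moufang loop $Q$ of order $p^k$ is centrally nilpotent
\cite{Gl,GW}. Its Frattini subloop $\Phi(Q)$ is the least normal subloop with
elementary abelian quotient, and $\dim Q/\Phi(Q)$ is the least number of
generators of $Q$ \cite[Chapter VI]{Br}.

\item[(F3)] In a Moufang loop, the maps $S(x)=a^{-1}xa$ and
$S(x)=((xa)b)(ab)^{-1}$ satisfy $S(x)(S(y)c)=S(xy)c$, with $c=a^{-3}$ and
$c=[a,b]$, respectively \cite[Lemma VII.2.2]{Br}. So $S$ is an automorphism
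whenever $c$ is central.

\item[(F4)] For a group $G$, the rules $g(hu)=(hg)u$, $(gu)h=(gh^{-1})u$,
$(gu)(hu)=h^{-1}g$ define a Moufang loop $M(G,2)=G\cup Gu$, associative only if
$G$ is abelian \cite{Ch74}. There is a nonassociative Moufang loop of order $81$
\cite{Bol}.

\item[(F5)] Of the $267$ groups of order $64$, exactly $213$ need at least three
generators \cite{HS}. (They are numbers $55$--$267$ in the library of
\cite{BEO}.)
\end{enumerate}

A Moufang loop of exponent $2$ is commutative by (F1), and then associative by
(F3). We also use the Cauchy--Frobenius lemma, the classification of quadratic
forms over $\gf2$, and Witt's theorem \cite{Ta}.

For a Moufang $p$-loop $Q$, put $Q_1=Q$, and let $Q_{i+1}\le Q_i$ be the least
normal subloop of $Q$ such that $Q_i/Q_{i+1}$ is central in $Q/Q_{i+1}$ and
killed by $p$. This series is characteristic, passes to quotients, has
$Q_2=\Phi(Q)$, and reaches $1$ by (F2). The \emph{type} of $Q$ is the sequence
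of the nonzero dimensions $\dim Q_i/Q_{i+1}$.

\subsection{Historical background}

The Moufang loops of order below $64$ were determined by Chein \cite{Ch74,Ch78},
and the commutative ones of order $81$ by Kepka and N\v{e}mec \cite{KN}.
Vojt\v{e}chovsk\'y \cite{Vo} constructed $4262$ nonassociative Moufang loops of
order $64$. Nagy and Vojt\v{e}chovsk\'y \cite{NV} proved that list complete and
settled order $81$. They solved the cocycle equations over $102$ loops of order
$32$ by machine and tested the extensions for isomorphism. We know of no other
proof for order $64$. Later computations treat order $243$ \cite{SZ}, code loops
up to order $512$ \cite{OV}, and small nilpotent loops by orbit counting
\cite{IN}.

Several of our tools are borrowed. Sorting by type is the principle of
$p$-group generation \cite{OB}. Higman \cite{Hi} counted $p$-groups with central
elementary abelian Frattini subgroup as orbits of subspaces, and counting Boolean
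functions by cycle types is classical \cite{Ha}. The description of code loops
by their squaring maps, reproved in Proposition \ref{Pr:Class2}, comes from
\cite{Gr,CG,As,Hs}. Our argument for order $81$ is the three-dimensional case of
Hsu's theory of small Frattini loops and their isotopes \cite{Hs}. What we add is
the description of the loops with $Q_3\ne1$ in Section \ref{Sc:Auto}, and the
count.

\subsection{Main result}

We give a new proof of the two theorems of \cite{NV}.

\begin{thm}\label{Th:64}
Up to isomorphism, exactly $4262$ Moufang loops of order $64$ are not groups.
\end{thm}

\begin{thm}\label{Th:81}
Up to isomorphism, exactly $5$ Moufang loops of order $81$ are not groups. Two of
them are commutative, and each of the five is isotopic to one of these two.
\end{thm}

The plan for order $64$ is as follows. By (F1) and (F5), it suffices to count all
Moufang loops that need at least three generators and to subtract $213$. Put
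$V=Q/\Phi(Q)$.

If $Q_3=1$, then $Q$ is described by a space of cubic polynomials on $V$ (Section
\ref{Sc:Elem}). If $Q_3\ne1$, the new information lies in the elements
$x^4[x^2,y]$. These satisfy one identity, which already holds in groups, and the
relevant solutions are sums of those coming from cyclic groups, dihedral groups
$D$, and the loops $M(D,2)$ (Section \ref{Sc:Auto}). In both cases the
isomorphism classes become orbits of $\GL(V)$, which we count in Section
\ref{Sc:Orbits}. No catalogue of smaller loops and no isomorphism test is needed.

\section{Central extensions}

Let $K$ be a Moufang $p$-loop. A central extension $Q$ of $K$ by $Z=\gf p$ can be
written on $K\times\gf p$ as
\[
 (x,a)(y,b)=(xy,\,a+b+f(x,y)),\qquad f(1,x)=f(x,1)=0.
\]
The Moufang identity is a linear condition on the cocycle $f$, and a change of
section adds a coboundary $\tau(xy)-\tau(x)-\tau(y)$. Hence the classes of
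Moufang extensions form a vector space $\cls K$. Classes pull back along
homomorphisms; along a quotient map this is called \emph{inflation}.

An isomorphism of extensions that preserves $Z$ consists of an automorphism of
$K$, an automorphism of $Z$, and a change of section. So the pairs $(Q,Z)$ with
$Q/Z\cong K$ are classified by the orbits of $\Aut(K)\times\gf p^*$ on $\cls K$.
In our applications $Z$ is the last nontrivial term $Q_i$, and the orbits
classify the loops themselves. We write $Z$ additively, and often use one letter
for an element and its image in a quotient.

\begin{lem}\label{Lm:B}
Let $p=2$, let $\Phi(K)$ be generated by squares, and put $V=K/\Phi(K)$. Suppose
that $\varphi\in Q$ is central modulo $Z$ and $\varphi^2\in Z$. Define
\[
 B(\varphi,x)=(\varphi x)^2x^{-2}=\varphi^2+[\varphi,x]\in Z .
\]
\begin{enumerate}
\item[(i)] A commutator or associator with entry $\varphi$ depends only on
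$\varphi$ and the images in $V$ of the other entries. The function
$B(\varphi,\cdot)$ on $V$ has degree at most $2$.
\item[(ii)] $B(\varphi,\cdot)=0$ if and only if $\varphi$ is central and
$\varphi^2=1$.
\item[(iii)] If $\psi$ satisfies the same hypotheses and $\varphi$ lies over
$\Phi(K)$, then $B(\varphi\psi,x)=B(\varphi,x)+B(\psi,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c(x)=[\varphi,x]$. Since $\varphi^{-3}=\varphi$, the first map of (F3) gives
\begin{equation}\label{Eq:Assoc}
 [x,y,\varphi]=c(xy)+c(x)+c(y).
\end{equation}
The second map, with $(a,b)=(y,\varphi)$, is the automorphism $x\mapsto
x[x,y,\varphi]$. So $x\mapsto[x,y,\varphi]$ is a homomorphism $Q\to Z$. It kills
$Z$, and thus factors through $V$.

Consequently $c(xy)=c(x)+c(y)$ for $x$ over $\Phi(K)$. As $c$ vanishes on $Z$
and on squares, it is a function on $V$. Its polar form (\ref{Eq:Assoc}) is
additive in $x$, so $c$ is a quadratic form. By (F1) and $|Z|=2$, permuting the
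entries does not change $[x,y,\varphi]$. This proves (i), and (ii) follows from
(\ref{Eq:Assoc}).

In (iii), part (i) for $\psi$ gives $[\varphi,\psi]=[\varphi,x,\psi]=0$. So
$\varphi$, $\psi$, $x$ generate a group, where the formula is clear.
\end{proof}

The hypothesis on $\Phi(K)$ holds if $\Phi(K)$ is central, because the squares
then generate a normal subloop with quotient of exponent $2$. In the only other
case that we need, $\Phi(K)$ is generated by a single square.

\section{The elementary abelian case}\label{Sc:Elem}

\subsection{Characteristic three}

\begin{proof}[Proof of Theorem \ref{Th:81}]
By (F1) and (F2), a nonassociative Moufang loop of order $81$ has type $(3,1)$.
So consider any central Moufang extension $Q$ of $V=\gf3^3$ by $Z=\gf3$.

Both maps of (F3) are automorphisms, so $[x,y]$ and $[x,y,z]$ are linear in $x$.
The opposite loop shows that $[x,y,z]$ is linear in $z$. Rebracketing $((xy)z)w$
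in two ways gives
\[
 [xy,z,w]+[x,y,zw]=[x,y,z]+[x,yz,w]+[y,z,w],
\]
and linearity in the middle entry follows. By (F1), both forms are alternating
and $\sigma(x)=x^3$ is linear. We obtain a linear map
\[
 \cls V\to V^*\oplus\Lambda^2V^*\oplus\Lambda^3V^* .
\]
It is injective, since an elementary abelian extension splits. It is onto, as
is shown by $C_9\times C_3^2$, the product of $C_3$ with the Heisenberg group of
order $27$, and the loop in (F4).

Let the associator be nonzero. Then $[x,y]=[x,y,r]$ for a unique $r\in V$. In a
suitable basis $e_1,e_2,e_3$ of $V$, with $[e_1,e_2,e_3]$ as the generator of
$Z$, the pair $(r,\sigma)$ is one of
\[
 (0,0),\quad(0,x_1),\quad(e_1,0),\quad(e_1,x_1),\quad(e_1,x_2).
\]
These are distinguished by the vanishing of $r$, $\sigma$ and $\sigma(r)$. Hence
there are five loops, and the first two are the commutative ones.

The isotope $x\circ y=(xa)(a^{-1}y)=(xy)[x,a,y]$ arises by adding an alternating
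bilinear form to the cocycle. This preserves cubes and associators, and adds
$2[x,a,y]=[x,y,a]$ to the commutator. For $a=-r$ the isotope is commutative.
\end{proof}

\subsection{Characteristic two}

From now on $p=2$. For a vector space $V$ over $\gf2$, let $E$ be the space of
polynomial functions on $V$ that have degree at most $3$ and vanish at $0$. We
call the nonzero vectors \emph{points} and the two-dimensional subspaces
\emph{lines}. If $\dim V=3$, then $E$ consists of all functions on the $7$
points. If $\dim V=4$, it consists of the functions of even weight on the $15$
points.

A \emph{flat} is an affine subspace $F\subset V$ of codimension at most $3$ with
$0\notin F$. Its indicator $1_F$ lies in $E$. Its span $\spn F$ has codimension
$0$, $1$ or $2$, and $F$ is the complement of a hyperplane in $\spn F$.

Let $n\in\{2,4,8\}$, and let $D_{4n}$ be the dihedral group of order $4n$.
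According to the codimension of $\spn F$, take
\[
 C_{2n},\qquad D_{4n},\qquad M(D_{4n},2).
\]
Each of these loops contains a cyclic group $\spn a$ of order $2n$, outside which
all elements are involutions, and its Frattini subloop is $\spn{a^2}$. Let
$S_F(n)$ be its direct product with $C_2^k$, where $k=\dim F$. Identify the
Frattini quotient with $V$ so that $\spn a\times C_2^k$ lies over $\spn F$ and
$a\spn{a^2}\times C_2^k$ lies over $F$. Then:
\begin{enumerate}
\item[(S)] the elements over $\spn F$ commute with one another, and all other
elements are involutions.
\end{enumerate}
The squaring map of $S_F(2)$ is $1_F$. For $n=2,4$, the loop $S_F(2n)$ is a
central extension of $S_F(n)$ by $\gf2$, and we denote its class by $h_F$.

\begin{prop}\label{Pr:Class2}
Squaring is an isomorphism $\cls V\to E$. The Moufang loops of type $(\dim V,k)$
correspond to the $\GL(V)$-orbits of $k$-dimensional subspaces $U\le E$. Every
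element of $\GL(V)$ that preserves $U$ is induced by an automorphism of the
corresponding loop $K_U$.
\end{prop}

\begin{proof}
The squaring map $P:V\to\gf2$ of an extension depends linearly on the class. By
Lemma \ref{Lm:B}, $P(x+\varphi)+P(x)=B(\varphi,x)$ has degree at most $2$ in $x$,
so $P\in E$. If $P=0$, the extension is elementary abelian and splits. Every
monomial in $E$ has the form $1_F$, and so is realized by $S_F(2)$.

It follows that the central Moufang extensions of $V$ by $W=\gf2^k$ are
classified by their squaring maps $P\in E\otimes W$. The Frattini subloop is $W$
precisely when the values of $P$ span $W$. Up to $\GL(W)$, such a map is the same
as the $k$-dimensional space $U=\{\lambda\circ P;\ \lambda\in W^*\}$. Both
remaining claims follow.
\end{proof}

\section{Cocycles and the automorphism group}\label{Sc:Auto}

\subsection{Adding a cubic polynomial}

Let $K$ and $V$ be as in Lemma \ref{Lm:B}. We inflate each $e\in E=\cls V$ to $K$
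without changing notation. Passing from $h\in\cls K$ to $h+e$ changes $x^2$ by
$e(x)$, and changes the commutator of $x$ and $y$ by $e(x+y)+e(x)+e(y)$.

Let $N\le\Phi(K)$ be central and elementary abelian. Lemma \ref{Lm:B} attaches to
$h$ a function $B_h:N\times V\to\gf2$, which is linear in $h$ and in the first
variable.

\begin{lem}\label{Lm:Twist}
\begin{enumerate}
\item[(i)] $B_h=0$ if and only if $h$ is inflated from $K/N$.
\item[(ii)] For a linear map $\theta:V\to N$, the automorphism
$\alpha_\theta(x)=x\theta(x)$ of $K$ takes $h$ to $h+e$, where
$e(x)=B_h(\theta(x),x)$.
\item[(iii)] If $K=K_U$, then $e\in E$ inflates to $0$ if and only if $e\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be the extension with class $h$.

(i) If $B_h=0$, the preimage of $N$ is central and elementary abelian, say
$N'\times Z$. Then $Q$ is the pullback of the extension $Q/N'$ of $K/N$. The
converse is clear.

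(ii) Choose $t(v)\in Q$ over $\theta(v)$, with $t(0)=1$, and put $A(x)=xt(x)$.
Rebracketing gives $A(x)A(y)=A(xy)g(x,y)$ with $g(x,y)\in Z$. By Lemma
\ref{Lm:B}(i), $g$ is a function on $V\times V$. Since $A$ lifts $\alpha_\theta$,
this automorphism adds $g$ to the cocycle of $Q$. Hence $g$ is a Moufang cocycle
on $V$. Its class is $g(x,x)=A(x)^2x^{-2}=B_h(\theta(x),x)$.

(iii) The inflated extension has squaring map $(P,e):V\to W\oplus Z$. It splits
if and only if $Z$ is not in the span of the values of this map, that is, if and
only if $e\in U$.
\end{proof}

\subsection{The commutators of squares}

Let $K=K_U$, with squaring map $P:V\to W$, and take $N=W$. For $h\in\cls K$ put
\[
 \beta(x,y)=\xi_y(x)=B_h(P(x),y)=x^4+[x^2,y].
\]
Then $\beta$ determines $B_h$, every $\xi_y$ lies in $U$, and $\beta(x,y)$ has
degree at most $2$ in $y$.

Working in the group $\spn{x,y}$, put $c=[y,x]$. We have $P(x+y)+P(y)=P(x)+c$ in
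$W$, and $[y,x^2]=c^2[c,x]$. Therefore
$\beta(x+y,x)+\beta(y,x)=x^4+c^2+[c,x]=\beta(x,y)$. This is the identity
\begin{equation}\label{Eq:Star}
 \xi_y(x)=\xi_x(y)+\xi_x(x+y).
\end{equation}
It implies the \emph{periodicity} $\beta(x,y+x)=\beta(x,y)$.

If $F$ is a flat with $1_F\in U$, then $S_F(2)$ is a quotient of $K$, and $h_F$
inflates to $K$. By (S), the function $\beta$ of this class is
\[
 \beta_F(x,y)=1_F(x)\,1_{\spn F}(y).
\]

\begin{lem}\label{Lm:Flats}
Suppose that $\dim U=1$, or that $\dim U=2$ and $\dim V=3$. Then $\beta$ is a sum
of functions $\beta_F$ with $1_F\in U$.
\end{lem}

\begin{proof}
Let $U=\spn u$ and $\beta(x,y)=u(x)b(y)\ne0$. Let $H$ be the span of the support
of $u$. For $u(x)=1$, (\ref{Eq:Star}) reads $b(y)=b(x)(u(y)+u(x+y))$. Thus
$b(x)=1$, $b$ vanishes off $H$, and $b=1_H$ by periodicity. Since $\deg b\le2$,
the codimension of $H$ is at most $2$. The same equation now shows that $u$ is
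linear on $H$. So $u=1_F$ and $\beta=\beta_F$.

Now let $\dim U=2$ and $\dim V=3$. We may subtract $\beta_F$ whenever $1_F\in U$.

\emph{Step 1: making $\beta$ affine in $y$.} The polar form of $B_h(w,\cdot)$ is
$\det(\omega_w,\cdot,\cdot)$, where $\omega_w\in V$ is linear in $w$. By
periodicity, $\omega_{P(x)}=\tau(x)x$ for some $\tau\in E$. Then $t\tau\in U$ for
all $t\in V^*$, so the support of $\tau$ lies in a line $\ell$.

If the support contained all three points of $\ell$, then $U$ would consist of
the functions that are linear on $\ell$ and zero elsewhere. By (\ref{Eq:Star}),
$\beta(x,y)=\xi_x(x)1_\ell(y)$ for $x\in\ell$. This is affine in $y$,
contradicting $\tau(x)=1$. So the support has at most two points, and
$1_{\{p\}}\in U$ for each such point $p$. Subtracting these $\beta_{\{p\}}$ makes
$\tau=0$. Now $y\mapsto\xi_y$ is an affine map $V\to U$. Put $q=\xi_0$.

\emph{Step 2: this map has rank at most $1$.} If it is constant, then $q$ is
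linear by (\ref{Eq:Star}), and $\beta$ is $0$ or some $\beta_F$. Otherwise
$\xi_y=q+t(y)v$ with $0\ne t\in V^*$ and $0\ne v\in U$. By periodicity, $v$
vanishes off $\ell=\ker t$. For $x\in\ell$, (\ref{Eq:Star}) reads
\[
 q(x)+t(y)v(x)=q(y)+q(x+y).
\]
Taking $y\in\ell$ and then $y\notin\ell$, we see that $q$ and $q+v$ are additive
on $\ell$. Thus $v=1_F$ with $\spn F=\ell$, and subtracting $\beta_F$ leaves a
constant map.

\emph{Step 3: this map is onto.} For any basis $u,v$ of $U$, there are
coordinates with $\xi_y=q+y_1u+y_2v$. Periodicity gives $x_1u(x)=x_2v(x)$. By
(\ref{Eq:Star}), $u(x)=v(x)=0$ whenever $\xi_x=0$.

If $q\ne0$, choose the basis with $q=u+v$. Then
$\beta(x,y)=u(x)(1+y_1)+v(x)(1+y_2)$, and the two conditions show that $u$ is
supported on the line $x_1=0$ and $v$ on the line $x_2=0$. Apply (\ref{Eq:Star})
with $y=e_3$ and $x=e_2$ or $e_1$. It shows that $u$ and $v$ are linear on their
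lines, so $\beta$ is a sum of two functions $\beta_F$.

If $q=0$, the two conditions give $\beta(x,y)=t(x)(x_2y_1+x_1y_2)$ for a function
$t$ on the six points other than $e_3$. By (\ref{Eq:Star}), $t$ sums to zero on
the four lines that miss $e_3$. These are three independent conditions, so $t$ is
the restriction of a nonzero linear form. After a change of basis fixing $e_3$,
we have $t=x_1$ or $t=x_3$. Expanding, we find that $\beta$ is the sum of the
three $\beta_F$ whose indicators $1_F\in U$ are, respectively,
\begin{equation}\label{Eq:Triples}
 x_1,\ \ x_1x_2,\ \ x_1(1+x_2)\qquad\text{or}\qquad
 x_1x_3,\ \ x_2x_3,\ \ (x_1+x_2)x_3.\qedhere
\end{equation}
\end{proof}

\subsection{The loops with $Q_3\ne1$}

For a flat $F$, let $G_F$ be its stabilizer in $\GL(V)$, and let
$\Gamma_F=1_{\spn F}V^*\le E$. Thus $\Gamma_F$ consists of the functions that are
linear on $\spn F$ and zero elsewhere, and it contains $1_F$.

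\begin{lem}\label{Lm:Standard}
Let $K=S_F(n)$ with $n\in\{2,4\}$, and let $N=\spn\varphi$ be the subgroup of
order $2$ in $\Phi(K)$. The classes with $B_h(\varphi,\cdot)=1_{\spn F}$ are the
classes $h_F+e$ with $e\in E$. Such an extension satisfies {\rm(S)} if and only
if $e\in\Gamma_F$. The orbits of $\Aut(K)$ on these classes correspond to the
orbits of $G_F$ on $E/\Gamma_F$.
\end{lem}

\begin{proof}
By (S), $h_F$ is such a class. By Lemma \ref{Lm:Twist}(i), the others differ from
it by the classes inflated from $K/N$. For $n=2$ this is the first claim. For
$n=4$, Lemma \ref{Lm:Flats} shows that $\cls{K/N}=\cls{S_F(2)}$ is spanned by $E$
and the class of $K$ itself, which inflates to zero on $K$.

The second claim follows from the effect of $e$ on squares and commutators.

An automorphism of $K$ induces some $g\in G_F$, because the elements over $F$ are
those whose squares generate $\Phi(K)$. It preserves (S), so it takes
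$h_F+e+\Gamma_F$ to $h_F+e\circ g+\Gamma_F$. The $\alpha_\theta$ provide all
translations by $\Gamma_F$.

Finally, every $g\in G_F$ occurs. For $n=2$ this is Proposition \ref{Pr:Class2}.
That automorphism of $S_F(2)$ can be corrected by some $\alpha_\theta$ so as to
fix $h_F$, and it then lifts to $S_F(4)$.
\end{proof}

\begin{prop}\label{Pr:Cyclic}
The Moufang loops of type $(d,1,1)$ correspond to the $\GL(V)$-orbits of pairs
$(F,e)$, where $\dim V=d$, $F$ is a flat and $e\in E/\Gamma_F$. So do those of
type $(d,1,1,1)$. There are none of type $(d,1,2)$.
\end{prop}

\begin{proof}
The loops of type $(d,1,1)$ are the extensions of the loops $K_U$, $\dim U=1$,
with $B_h\ne0$. So Lemmas \ref{Lm:Flats} and \ref{Lm:Standard} prove the first
claim. They also show that each $x$ over $F$ has order $8$, and that $y$
centralizes or inverts $x^2$ according as $y$ lies over $\spn F$ or not.

In a loop of type $(d,1,2)$, such an element $x^4$ would therefore lie in none of
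the three subgroups of order $2$ of the four-group $Q_3$. This is impossible.

Let $Q$ have type $(d,1,1,1)$. Put $Z=Q_4$ and $K=Q/Z$, let $(F,e)$ describe $K$,
and let $x\in Q$ lie over $F$. Since $y^{-1}x^2y\in x^{\pm2}Z$, we have
$y^{-1}x^4y=x^{\pm4}$ with the same sign. Hence $B(x^4,y)=x^8\cdot1_{\spn F}(y)$.
This function is nonzero, since $Q_4\ne1$. So $x$ has order $16$,
$\Phi(Q)=\spn{x^2}$, and $B(x^4,\cdot)=1_{\spn F}$.

If $y$ is not over $\spn F$, it inverts $x^4$ and centralizes $y^2\in\spn{x^2}$,
so $y^2\in Z$. If $y$ is over $\spn F$, then $y^{-1}xy=x^k$ with $k\equiv1\pmod4$.
Also $k^2\equiv1\pmod{16}$, because $y^2\in\spn x$. Thus $k\equiv1\pmod8$, and
$x$, $y$ commute in $K$. We conclude that $e$ vanishes off $\spn F$, and that
$e(x+y)=e(x)+e(y)$ for $x\in F$, $y\in\spn F$. Therefore $e\in\Gamma_F$ and
$K\cong S_F(4)$.

Now Lemma \ref{Lm:Standard} applies with $n=4$. Conversely, each of its
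extensions contains an element $x$ of order $16$ with $x^2$ generating the
Frattini subloop, and so has type $(d,1,1,1)$.
\end{proof}

\begin{prop}\label{Pr:321}
Let $\dim V=3$. Consider the triples $(U,\mathcal F,e)$, where $U\le E$ has
dimension $2$, $\mathcal F$ is a nonempty set of flats with distinct spans and
with indicators in $U$, and $e\in E/(U+\sum_{F\in\mathcal F}\Gamma_F)$. The
Moufang loops of type $(3,2,1)$ correspond to the $\GL(V)$-orbits of these
triples, except that each of the two configurations {\rm(\ref{Eq:Triples})} of
$\mathcal F$ contributes exactly $4$ loops.
\end{prop}

\begin{proof}
These loops are the extensions of the loops $K_U$ with $\beta\ne0$. If two of the
flats with indicators in $U$ have the same span, then their sum is a third flat
with that span, and the three $\beta_F$ sum to zero. Otherwise the $\beta_F$ are
linearly independent. So Lemma \ref{Lm:Flats} gives $\beta=\sum_{F\in\mathcal
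F}\beta_F$ for a unique $\mathcal F$ as in the statement.

By Lemma \ref{Lm:Twist}, the classes with this $\beta$ are
$\sum_{F\in\mathcal F}h_F+e$, where $e\in E/U$. The automorphisms of $K_U$ that
are trivial on $V$ are the $\alpha_\theta$. They translate $e$ by the space
$\Gamma$ spanned by the functions $t(\cdot)\beta(x,\cdot)$, for $t\in V^*$ and
$x\in V$. A general automorphism permutes the quotients $S_F(2)$ and preserves
(S), so it permutes the cosets $h_F+\Gamma_F$ as it permutes the flats. With
Proposition \ref{Pr:Class2}, this proves the claim whenever
$\Gamma=\sum_{F\in\mathcal F}\Gamma_F$.

That equality holds for $|\mathcal F|\le2$, as the $1_F$ are then independent. If
$|\mathcal F|=3$, the indicators sum to zero, so the flats have sizes $(1,1,2)$,
$(2,2,4)$ or $(2,2,2)$. Each case gives one configuration. For $\mathcal
F=\{\{p\},\{q\},\{p,q\}\}$, both spaces consist of all functions supported on the
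line $\spn{p,q}$.

The other two configurations are (\ref{Eq:Triples}). There $\Gamma$ is the space
of quadratic forms vanishing at $e_3$. It contains $U$, and its four cosets are
given by $e(e_3)$ and the coefficient of $x_1x_2x_3$ in $e$. The four loops are
not isomorphic. Indeed, each $h_F$ is a group here, so the coefficient decides
whether the loop is associative. Moreover, $e_3$ is the only point $y$ with
$\xi_y=0$. All elements over it have the same square, which lies in $Z$ and
changes with $e(e_3)$.
\end{proof}

\section{Counting the orbits}\label{Sc:Orbits}

\subsection{Types $(6)$ and $(5,1)$}

We count the orbits on $E$ for $\dim V=5$; the zero polynomial stands for
$C_2^6$. Since $\Lambda^3V^*\cong\Lambda^2V$, the cubic part of a polynomial is
equivalent to $0$, $x_1x_2x_3$ or $x_1(x_2x_3+x_4x_5)$.

\emph{Cubic part $0$.} A quadratic form $q$ is determined by the nonsingular
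space $\bar V$ obtained by factoring out the singular vectors in the radical of
its polar form. There are $8$ possibilities, listed by dimension and sign in the
table below.

\emph{Cubic part of the form $x_1x_2x_3$.} The polynomial is uniquely
$1_{V\setminus R}+q$, with $R$ a line and $q$ a quadratic form. The orbit of
$(q,R)$ is determined by $\bar V$ and the orbit of the image $\bar R\le\bar V$,
where $\dim\bar V-3\le\dim\bar R\le2$. By Witt's theorem, the orbit of $\bar R$
is determined by $q|_{\bar R}$ and by whether $\bar R$ contains the radical of an
odd-dimensional $\bar V$. The numbers of orbits are as follows, $33$ in all.
\[
\begin{array}{c|cccccccc}
\bar V&0&1&2^+&2^-&3&4^+&4^-&5\\ \hline
\dim\bar R=0&1&1&1&1&1&&&\\
\dim\bar R=1&&1&2&1&3&2&2&\\
\dim\bar R=2&&&1&1&3&4&3&5
\end{array}
\]

\emph{Cubic part of the form $x_1(x_2x_3+x_4x_5)$.} The hyperplane $H=\ker x_1$
is determined by the cubic part. The polynomial consists of a quadratic form
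$q_0$ on $H$ and a quadratic function $q_1$ on $V\setminus H$, whose polar forms
$b_0$, $b_1$ on $H$ have a nondegenerate sum. The stabilizer of $H$ acts on
$V\setminus H$ as the affine group.

Given $b_1$, the function $q_1$ is determined up to translation by its linear
part $\lambda$ on the radical of $b_1$ and, when $\lambda=0$, by its more frequent
value. So a pair $(b_0,b_1)$ contributes $2n+n'$, where $n$ and $n'$ count the
orbits of its stabilizer on the forms $q_0$ and on the pairs $(q_0,\lambda\ne0)$.
The pair $(b_0,b_1)$ is determined up to equivalence by its ranks:
\begin{itemize}
\item Ranks $(0,4)$. The form $q_0$ is linear, zero or not: $n=2$, $n'=0$.
\item Ranks $(4,0)$. The form $q_0$ has two types, and $\lambda$ corresponds to a
singular or a nonsingular point: $n=2$, $n'=4$.
\item Ranks $(2,2)$. Here $H=R_0\oplus R_1$, the sum of the two radicals, and the
group is $\GL(R_0)\times\GL(R_1)$. There are $2$ orbits for $q_0|_{R_0}$, $2$ for
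$q_0|_{R_1}$, and $3$ for $(q_0|_{R_1},\lambda)$: $n=4$, $n'=6$.
\item Ranks $(2,4)$. The radical $L$ of $b_0$ is totally isotropic for $b_1$, and
the group is the stabilizer of $L$ in $\mathrm{Sp}(b_1)$. It has two orbits with
$q_0|_L=0$ and one with $q_0|_L\ne0$: $n=3$, $n'=0$.
\item Ranks $(4,2)$. The radical $L$ of $b_1$ is totally isotropic for $b_0$.
Either $q_0|_L=0$ and $q_0$ is hyperbolic, or $q_0|_L\ne0$ and $q_0$ has either
type. In the latter cases $\lambda$ may or may not equal $q_0|_L$. By Witt's
theorem, $n=3$, $n'=5$.
\item Ranks $(4,4)$. The operator $T$ with $b_1(x,y)=b_0(Tx,y)$ satisfies its
Pfaffian polynomial, which must be $T^2+T+1$. So $H=\gf4^2$, and the group is
$\mathrm{Sp}_2(4)$. The $16$ forms $q_0$ are traces of quadratic forms over
$\gf4$, of two types: $n=2$, $n'=0$.
\end{itemize}
This gives $4+8+14+6+11+4=47$ orbits. The total is $8+33+47=\mathbf{88}$.

\subsection{Type $(4,2)$}

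We count the maps $P:V\to\gf2^2$ with $P(0)=0$ and $\sum_xP(x)=0$, under
$\GL(V)\times\GL_2(2)$. Suppose that $g\in\GL(V)$ has $a+1$ cycles on the $15$
points, that $c$ of them have length divisible by $3$, and that $g^2$ has $b+1$
cycles. Then $(g,\gamma)$ fixes $4^a$, $2^b$ or $4^c$ maps, according as $\gamma$
has order $1$, $2$ or $3$. The rational canonical forms give the following data.
\[
\begin{array}{l|r|rrr||l|r|rrr}
\text{cycles}&\text{elements}&a&b&c&\text{cycles}&\text{elements}&a&b&c\\ \hline
1^{15}&1&14&14&0&1^3\,3^4&1120&6&6&4\\
1^7\,2^4&105&10&14&0&3\;6^2&1680&2&4&3\\
1^3\,2^6&210&8&14&0&1\;2\;3^2\,6&3360&4&6&3\\
1^3\,2^2\,4^2&1260&6&10&0&5^3&1344&2&2&0\\
1\;2\;4^3&2520&4&8&0&1\;7^2&5760&2&2&0\\
3^5&112&4&4&5&15&2688&0&0&1
\end{array}
\]
Over the $20160$ elements, the averages of $4^a$, $2^b$, $4^c$ and $2^a$ are
$20026$, $370$, $37$ and $23$. The last is the number of orbits on $E$, that is,
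of orbits of maps whose values do not span $\gf2^2$. The number of loops is
\[
 (20026+3\cdot370+2\cdot37)/6-23=\mathbf{3512}.
\]

\subsection{Type $(4,1,1)$}

We apply Proposition \ref{Pr:Cyclic} and write $H=\spn F$.

\emph{$\dim H=4$.} Here $F$ is the complement of a hyperplane $H'$, and
$\Gamma_F=V^*$. A polynomial is either a quadratic form $q$, in which case we put
$\rho=0$, or uniquely $1_{V\setminus\spn\rho}+q$ with $\rho$ a point. So we count
the triples $(b,H',\rho)$, where $b$ is the polar form of $q$.

If $b=0$, there are $3$ orbits. If $b$ is nondegenerate, there are $4$, since
$\rho$ may also be the point orthogonal to $H'$. If the radical of $b$ is a line
$R$, the orbit depends only on incidences: there are $4$ with $R\le H'$ and $5$
with $R\not\le H'$. The sum is $16$.

\emph{$\dim H=3$.} The coset $e+\Gamma_F$ is given by the support $X$ of $e$ in
$V\setminus H$ and the vector $\omega=\sum_{x\in H}e(x)x$, both arbitrary. The
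flat $F$ is given by the line $\ell=H\setminus F$. The affine group of
$V\setminus H$ has $10$ orbits on subsets $X$: two for $|X|=4$, and one for each
other size.

For $|X|=0,1,7,8$, the stabilizer of $X$ induces $\GL(H)$, which has $3$ orbits
on the pairs $(\omega,\ell)$. In the other six cases it induces the stabilizer of
a point or of a line, which has $2$ orbits with $\omega=0$ and $6$ with
$\omega\ne0$. The sum is $4\cdot3+6\cdot8=60$.

\emph{$\dim H=2$.} Now $E/\Gamma_F$ is the set of subsets of the $12$ points off
$H$. The group $G_F$ consists of the $192$ maps $(x,y)\mapsto(Ax+Ty,Cy)$ on
$H\oplus V/H$. Here $A$ is the identity or swaps the two points of $F$, while
$C\in\GL_2(2)$ and $T$ are arbitrary. The numbers of fixed subsets, summed over
the $16$ maps $T$, are:
\[
\begin{array}{c|ccc}
&C=1&C\text{ of order }2&C\text{ of order }3\\ \hline
A=1&2^{12}+9\cdot2^8+6\cdot2^6&4\cdot2^8+12\cdot2^4&16\cdot2^4\\
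A\ne1&4\cdot2^9+12\cdot2^5&4\cdot2^7+4\cdot2^5+8\cdot2^3&16\cdot2^3
\end{array}
\]
So there are $(9216+3\cdot1920+2\cdot384)/192=82$ orbits.

The total is $16+60+82=\mathbf{158}$.

\subsection{Type $(3,3)$}

The group $\GL_3(2)$ has $1$, $21$, $56$, $42$, $48$ elements $g$ of orders $1$,
$2$, $3$, $4$, $7$. We count the invariant three-dimensional subspaces $U$ of the
permutation module $E=\gf2^7$, and put $\nu=g-1$.
\begin{itemize}
\item Order $1$. All $11811$ subspaces are invariant.
\item Order $2$. The Jordan blocks have sizes $2,2,1,1,1$. There are $155$
subspaces in $\ker\nu$. Choosing in turn $\nu U$, $U\cap\ker\nu$ and $U$ gives
$3\cdot15\cdot8$ others, so $515$ in all.
\item Order $3$. Here $E=\gf2^3\oplus\gf4^2$, which gives $1+7\cdot5=36$.
\item Order $4$. The blocks have sizes $4,2,1$. According as $\nu|_U$ has rank
$0$, $1$ or $2$, there are $1$, $3\cdot3\cdot2$ or $32/4$ subspaces, so $27$ in
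all.
\item Order $7$. There are $2$ irreducible summands of dimension $3$.
\end{itemize}
The number of loops is
$(11811+21\cdot515+56\cdot36+42\cdot27+48\cdot2)/168=\mathbf{154}$.

\subsection{Type $(3,1,1,1)$}\label{Ss:3111}

A flat is a point, a pair of points, or the complement of a line. Put
$M=E/\Gamma_F$.
\begin{itemize}
\item For a point, $G_F=S_4$ permutes the other six points like the edges of a
tetrahedron. So $M$ is the set of graphs on four vertices, with $11$ orbits.
\item For a pair, $M=\gf2^4\oplus\gf2$ records the values off $\spn F$ and the
parity on $\spn F$. The group $G_F=D_8$ permutes those four points like the
vertices of a square, and has $6\cdot2=12$ orbits on $M$.
\item For the complement of a line, $G_F=S_4$ and $\Gamma_F=V^*$. The map
$e\mapsto(\sum e(x)x,\sum e(x))$ identifies $M$ with $V\oplus\gf2$, and there are
$3\cdot2=6$ orbits.
\end{itemize}
The total is $\mathbf{29}$.

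\subsection{Type $(3,2,1)$}

We apply Proposition \ref{Pr:321}, beginning with $\mathcal F=\{F\}$. Then $U$ is
given by a nonzero $v\in E/\spn{1_F}$, and $e\in M/\spn{\bar v}$, where $\bar v$
is the image of $v$ in $M$. When $\bar v\ne0$, the pair $(\bar v,e)$ is just a
two-element subset of $M$. If $g$ fixes $m(g)$ elements of $M$, it fixes
$\binom{m(g)}2+\frac12(m(g^2)-m(g))$ such subsets.

\emph{$F$ is a point.} Here $v=\bar v$, and $m(g)=64,16,4,4$ for $g$ of order
$1,2,3,4$. The number of orbits is
$(2016+9\cdot144+8\cdot6+6\cdot12)/24=143$.

\emph{$F$ is a pair.} Here $m(g)=32,16,8,4$ for $1,2,3,2$ elements of $D_8$. So
there are $(496+2\cdot128+3\cdot40+2\cdot8)/8=111$ orbits of two-element subsets.
The group acts trivially on the functions on $\spn F$ modulo $1_F$, so
$E/\spn{1_F}\cong M\oplus\gf2$. Thus one $v$ has $\bar v=0$, and every other
$\bar v$ has two lifts. This gives $12+2\cdot111=234$ orbits.

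\emph{$F$ is the complement of a line.} Let $1_F=x_1$. Either $v=v_0\ne0$ or
$v=v_0+1_{V\setminus0}$, where $v_0$ is a quadratic form modulo $x_1$. In the
first case $M/\spn{\bar v}=V/\spn\omega\oplus\gf2$, where $\omega=\sum v_0(x)x$.
In the second case $M/\spn{\bar v}\cong V$. The $32$ forms $v_0$ fall into seven
orbits under $G_F$:
\[
\begin{array}{l|ccc}
v_0&\text{order of stabilizer}&\text{its orbits on }V&
 \text{its orbits on }V/\spn\omega\\ \hline
0&24&3&\\
x_2&8&4&4\\
x_1x_2&8&4&3\\
x_1x_2+x_2&8&4&3\\
x_1x_2+x_3&4&5&3\\
x_2x_3&2&6&3\\
x_2x_3+x_2+x_3&6&4&2
\end{array}
\]
This gives $30+2\cdot18=66$ orbits.

If $|\mathcal F|\ge2$, then $\mathcal F$ determines $U$, and $U\le\sum\Gamma_F$.
Table \ref{Tb:Several} lists all configurations of $\mathcal F$, the data that
describe $e$ modulo $\sum\Gamma_F$, and the group induced on these data by the
stabilizer of $\mathcal F$. Its last column sums to $91$.

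\begin{table}[ht]
\caption{Type $(3,2,1)$ with at least two flats. Here $\ell=\spn{p,q}$, and a
``complement'' is the complement of a line.}\label{Tb:Several}
\begin{center}\small
\begin{tabular}{p{4.7cm}|p{4.7cm}|p{2.4cm}|r}
$\mathcal F$&data&group&loops\\ \hline
$\{p\}$, $\{q\}$&values off $\ell$ and at $p+q$&$D_8$&$12$\\
$\{p\}$, $\{p,q\}$&values off $\ell$&$C_2^2$, regular&$7$\\
$\{p+q\}$, $\{p,q\}$&values off $\ell$&$D_8$&$6$\\
$\{s\}$, $\{p,q\}$ with $s\notin\ell$&values off $\ell\cup\{s\}$, parity on
 $\ell$&one swap&$12$\\ \hline
$\{p\}$ and a complement, disjoint or not&a vector of $V$&$D_8$ or $S_3$&$4+4$\\
\hline
two pairs; the common point of their spans lies in $0$, $1$ or $2$ of them&values
 at the two points off both spans, total parity&swap, swap or
 trivial&$6+6+8$\\ \hline
$\{p,q\}$ and a complement, sharing $0$, $1$ or $2$ points&parities on and off
 $\ell$&trivial&$4+4+4$\\ \hline
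$\{p\}$, $\{q\}$, $\{p,q\}$&values off $\ell$&$D_8$&$6$\\
configurations (\ref{Eq:Triples})&see Proposition \ref{Pr:321}&&$4+4$
\end{tabular}
\end{center}
\end{table}

The total is $143+234+66+91=\mathbf{534}$.

\section{Conclusion of the count}

\begin{proof}[Proof of Theorem \ref{Th:64}]
The type of a Moufang loop of order $64$ that needs at least three generators is
a sequence with sum $6$ and first term at least $3$. Proposition \ref{Pr:Cyclic}
and Section \ref{Sc:Orbits} cover all such sequences:
\[
\begin{array}{c|ccccccc}
\text{type}&(6),\,(5,1)&(4,2)&(4,1,1)&(3,3)&(3,2,1)&(3,1,2)&(3,1,1,1)\\ \hline
\text{loops}&88&3512&158&154&534&0&29
\end{array}
\]
The sum is $4475$. By (F5), exactly $213$ of these loops are groups. By (F1),
every nonassociative Moufang loop of order $64$ is among them. Their number is
therefore $4475-213=4262$.
\end{proof}

\begin{rem}
The same propositions give $23$ loops of types $(5)$ and $(4,1)$, and $29$ of
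type $(3,1,1)$. The method used for type $(4,2)$ gives
$(264+3\cdot28+2\cdot6)/6-10=50$ loops of type $(3,2)$. So $102$ Moufang loops of
order $32$ need at least three generators, in agreement with \cite{NV}. The
numbers $23$ and $88$ also agree with the machine counts in \cite{OV}. None of
these comparisons is used in the proof.
\end{rem}

\end{document}
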